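\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\K}{\mathbf K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\half}{\tfrac12}
\newcommand{\MC}{$\mathsf{MC}$}
\newcommand{\LR}{$\mathsf{LieRep}$}
\newcommand{\Courant}[1]{[\![#1]\!]}

\begin{document}

\title[Deformations of relative Rota-Baxter Lie algebras]{Deformations of relative Rota-Baxter Lie algebras via the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev, Sheng and Tang found the $L_\infty$-algebra governing deformations of a relative Rota-Baxter Lie algebra, and proved that it is an extension of the dg Lie algebra of the \LR{} pair by that of the operator. We give a short self-contained proof of this theorem. The curvature has a closed form at every point, and its Bianchi identity is checked in two lines. This one identity yields all the generalized Jacobi identities, both before and after twisting. Neither Voronov's theorem on higher derived brackets nor the twisting theorem is used.
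\end{abstract}

\keywords{Bianchi identity, deformation, $L_\infty$-algebra, MC element, Rota-Baxter algebra}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the main theorem of \cite{LST} on deformations of relative Rota-Baxter Lie algebras from a single identity.

\subsection{Relative Rota-Baxter operators}
Rota-Baxter operators go back to Baxter \cite{Ba}. On Lie algebras they arise from the classical Yang-Baxter equation \cite{STS}, whose study led Kupershmidt \cite{Ku} to operators $T:V\to\g$ defined on an arbitrary representation $V$ of a Lie algebra $\g$. A relative Rota-Baxter Lie algebra thus has two layers: the Lie algebra with its representation, called a \LR{} pair, and the operator. Deformations of the pair are governed by a differential graded (dg) Lie algebra due to Arnal \cite{Ar}. Deformations of the operator, with the pair fixed, are governed by a dg Lie algebra due to Tang, Bai, Guo and Sheng \cite{TBGS}.

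\subsection{Deformations and higher derived brackets}
Lazarev, Sheng and Tang \cite{LST} deformed both layers at once. They exhibited an $L_\infty$-algebra whose Maurer-Cartan (\MC) elements are the relative Rota-Baxter Lie algebra structures on $(\g,V)$. They showed that its twist by such a structure governs the deformations of that structure, and is a strict extension of the first dg Lie algebra above by the second.

Their proof has three stages. The $L_\infty$-algebra comes from a theorem of Voronov \cite{Vo1,Vo2}, used as in Fr\'egier and Zambon \cite{FZ}. It is then filtered and twisted, by appeal to Getzler \cite{Ge}. Finally, the twisted brackets are computed in arity one, in arity two and in higher arities. Voronov's theorem is itself proved in \cite[Theorem 2]{Vo2} by sorting the Jacobi identities according to the types of their arguments. Bandiera \cite{Ban} obtains it from homotopy transfer and the classification of $L_\infty$-extensions, and Bordemann \cite{Bo} approaches it through universal enveloping algebras. The functorial treatment in \cite{LST2} takes it as an input. Recent work on Rota-Baxter Lie algebras of arbitrary weight and their variants uses operads \cite{CWZ}, or direct computation and generalized derived brackets \cite{Ya}.

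\subsection{The Bianchi identity}
We replace the three stages by one calculation. A point of degree $0$ consists of an element $x$, playing the role of the \LR{} pair, and an element $a$, playing the role of the operator. Put $y=e^{[\cdot,a]}x$. Up to a shift, the curvature at this point is
\[
\big(-\half[x,x],\ Py\big),
\]
where $P$ takes the component of weight $-1$ for a grading with no lower weights. The Bianchi identity says that the derivative of the curvature in its own direction is zero. Here it reads
\[
[x,[x,x]]=0,\qquad -\half P[y,y]+P[y,Py]=0.
\]
The first equation is the Jacobi identity. The second holds because $-1=0+(-1)$ is the only way to split the lowest weight. Expanding around any zero of the curvature now gives an $L_\infty$-algebra. At the origin it is the untwisted algebra of \cite{LST}, and at a relative Rota-Baxter Lie algebra it is the twisted one.

The ingredients have the following sources. Testing Jacobi identities on one even element, after adjoining odd constants, is a standard device, explained in \cite[Section 2]{Vo1}. The Bianchi identity of an $L_\infty$-algebra appears in \cite[Section 4]{Ge}, and the operator $P\circ e^{[\cdot,a]}$ in \cite{FZ}. The closest earlier argument is the proof of \cite[Theorem 1]{Vo1}. It uses the same cancellation, one arity at a time, for the smaller algebra in which $x$ is fixed and only $a$ varies. Our point is to let $x$ vary too and to leave the base point arbitrary. The first change removes the case analysis for mixed arguments, and the second removes the twisting theorem and the filtration. The only result we quote, beyond elementary graded algebra, is that the Nijenhuis-Richardson bracket is a graded Lie bracket.

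\subsection{Outline of the paper}
Section \ref{sec:NR} writes the axioms in terms of the Nijenhuis-Richardson bracket. Section \ref{sec:def} proves the Bianchi identity and deduces Theorems \ref{thm:mc}, \ref{thm:twist} and \ref{thm:ext}. These are Corollary 3.12 and Theorems 3.13, 3.15 and 3.16 of \cite{LST}, in the numbering of the arXiv version.

\subsection{Notation and conventions}
The ground field $\K$ has characteristic $0$, and vector spaces may have any dimension. Gradings are by $\mathbb Z$, the degree of $x$ is $|x|$, and $|s^{-1}x|=|x|-1$. We write $\mathbb S_{(i,j)}$ for the set of $(i,j)$-shuffles and $\varepsilon(\sigma)$ for the Koszul sign.

The letter $\Lambda$ denotes a unital graded commutative $\K$-algebra. A multilinear map $m$ of graded spaces is extended to their tensor products with $\Lambda$ by
\begin{equation}\label{eq:scalars}
m(w_1\otimes\lambda_1,\dots,w_k\otimes\lambda_k)
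=(-1)^{\sum_{i<j}|\lambda_i||w_j|}\,m(w_1,\dots,w_k)\otimes\lambda_1\cdots\lambda_k .
\end{equation}
This rule preserves graded symmetry and takes graded Lie algebras to graded Lie algebras. We identify $(s^{-1}f)\otimes\lambda$ with $s^{-1}(f\otimes\lambda)$.

\section{The Nijenhuis-Richardson bracket and relative Rota-Baxter Lie algebras}\label{sec:NR}

\subsection{Weights}
Fix vector spaces $\g$ and $V$, and let $E=\g\oplus V$. Put $L=\bigoplus_{n\ge0}L^n$, where $L^n=\Hom(\wedge^{n+1}E,E)$. For $f\in L^p$ and $g\in L^q$, set $[f,g]=f\bar\circ g-(-1)^{pq}g\bar\circ f$, where
\[
(f\bar\circ g)(e_1,\dots,e_{p+q+1})=\sum_{\sigma\in\mathbb S_{(q+1,p)}}\mathrm{sgn}(\sigma)\,
f\big(g(e_{\sigma(1)},\dots,e_{\sigma(q+1)}),e_{\sigma(q+2)},\dots,e_{\sigma(p+q+1)}\big).
\]
By Nijenhuis and Richardson \cite{NR}, this bracket makes $L$ a graded Lie algebra.

The space $L$ is the direct sum of its subspaces $\Hom(\wedge^i\g\otimes\wedge^jV,\g)$ and $\Hom(\wedge^i\g\otimes\wedge^jV,V)$, with $i+j\geq1$. Give these the \emph{bidegrees} $(i-1)|j$ and $i|(j-1)$ respectively. Each entry counts the inputs minus the outputs of one type. A substitution cancels an output against an input of the same type, so bidegrees add under the bracket.

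We call the first entry the \emph{weight}. It is at least $-1$, and the part of weight $-1$ is
\[
\h=\bigoplus_{n\ge0}\Hom(\wedge^{n+1}V,\g).
\]
The part whose second entry is $0$ is the graded Lie subalgebra
\[
L'=\bigoplus_{n\ge0}\Big(\Hom(\wedge^{n+1}\g,\g)\oplus\Hom(\wedge^n\g\otimes V,V)\Big).
\]
In both sums the $n$-th summand has degree $n$. On $L'$ the weight equals the degree. Let $P:L\to\h$ be the projection onto weight $-1$.

\begin{lem}\label{lem:weight}
The following hold in $L$, and in $L\otimes\Lambda$ with $\h\otimes\Lambda$ in place of $\h$.
\begin{itemize}
\item[(i)] $[\h,\h]=0$.
\item[(ii)] For $a\in\h$ of degree $0$, the sum $f^a:=e^{[\cdot,a]}f=f+[f,a]+\half[[f,a],a]+\cdots$ is finite, and $[f,g]^a=[f^a,g^a]$.
\item[(iii)] For $y$ of degree $1$, we have $P[y,y]=2P[y,Py]$.
\end{itemize}
\end{lem}

\begin{proof}
Give $\Lambda$ weight $0$. There is nothing in weight $-2$, which proves (i). The derivation $[\cdot,a]$ has degree $0$ and lowers the weight. It is therefore locally nilpotent, and its exponential preserves the bracket. For (iii), let $y_k$ be the component of $y$ of weight $k$. The bracket of odd elements is symmetric, so both sides equal $2[y_0,y_{-1}]$.
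\end{proof}

\subsection{\LR{} pairs and relative Rota-Baxter operators}
Consider linear maps $\mu:\wedge^2\g\to\g$, $\rho:\g\to\mathfrak{gl}(V)$ and $T:V\to\g$.

\begin{defi}
If $\mu$ is a Lie bracket and $\rho$ is a representation of $(\g,\mu)$, we call $(\mu,\rho)$ a \emph{\LR{} pair}. If in addition
\[
\mu(Tu,Tv)=T\big(\rho(Tu)v-\rho(Tv)u\big)\qquad\text{for all }u,v\in V,
\]
we call $((\g,\mu),\rho,T)$ a \emph{relative Rota-Baxter Lie algebra}.
\end{defi}

The elements of degree $1$ in $L'$ are the sums $\pi=\mu+\rho$, acting by
\[
\pi(\xi+u,\eta+v)=\mu(\xi,\eta)+\rho(\xi)v-\rho(\eta)u\qquad(\xi,\eta\in\g,\ u,v\in V).
\]
The elements of degree $0$ in $\h$ are the maps $T$. We have
\begin{equation}\label{eq:piT}
\pi^T=\pi+[\pi,T]+\half[[\pi,T],T],
\end{equation}
with terms of weights $1$, $0$ and $-1$.

\begin{lem}\label{lem:axioms}
The triple $((\g,\mu),\rho,T)$ is a relative Rota-Baxter Lie algebra if and only if $[\pi,\pi]=0$ and $P(\pi^T)=0$.
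\end{lem}

\begin{proof}
The element $\half[\pi,\pi]=\pi\bar\circ\pi$ of $L'$ has two components. One is the Jacobiator of $\mu$. The other sends $(\xi,\eta,v)$ to $\rho(\mu(\xi,\eta))v-[\rho(\xi),\rho(\eta)]v$. So $[\pi,\pi]=0$ says that $(\mu,\rho)$ is a \LR{} pair.

For $\beta\in L^1$ we have $[\beta,T](e,e')=\beta(Te,e')+\beta(e,Te')-T\beta(e,e')$. Applying this twice, and using $T^2=0$ on $E$, we get
\[
P(\pi^T)(u,v)=\half[[\pi,T],T](u,v)=\mu(Tu,Tv)-T\big(\rho(Tu)v-\rho(Tv)u\big).\qedhere
\]
\end{proof}

Two dg Lie algebras are attached to a relative Rota-Baxter Lie algebra. The \emph{dg Lie algebra of the pair} \cite{Ar} is $L'$ with the differential $[\pi,\cdot]$. The \emph{dg Lie algebra of the operator} \cite{TBGS} has $\Hom(\wedge^nV,\g)$ in degree $n\ge1$, with
\[
d_T\theta=[[\pi,T],\theta],\qquad
\Courant{\theta,\phi}=(-1)^{n-1}[[\pi,\theta],\phi]\qquad\big(\theta\in\Hom(\wedge^nV,\g)\big).
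\]
We need only these formulas. That they define dg Lie algebras will follow again from the proof of Theorem \ref{thm:ext}.

\section{The Bianchi identity and deformations of relative Rota-Baxter Lie algebras}\label{sec:def}

We first reduce the generalized Jacobi identities, for all twists at once, to the Bianchi identity. We then check that identity and read off the theorems.

\subsection{$L_\infty$-algebras and polarization}
By a \emph{system of brackets} on a graded vector space $W$ we mean graded symmetric maps $l_k:W^{\otimes k}\to W$ of degree $1$, for $k\ge1$. It is \emph{locally finite} if, for each finite-dimensional $U\subset W$, we have $l_k(U,\dots,U)=0$ for all large $k$. We set $l_0=0$.

\begin{defi}
A system of brackets is an \emph{$L_\infty$-algebra} if
\begin{equation}\label{eq:jacobi}
\sum_{i=1}^n\sum_{\sigma\in\mathbb S_{(i,n-i)}}\varepsilon(\sigma)\,
l_{n-i+1}\big(l_i(w_{\sigma(1)},\dots,w_{\sigma(i)}),w_{\sigma(i+1)},\dots,w_{\sigma(n)}\big)=0
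\end{equation}
for all $n\geq1$ and all homogeneous $w_1,\dots,w_n$. A \emph{strict morphism} is a linear map of degree $0$ that commutes with all brackets.
\end{defi}

A dg Lie algebra $M$ is the same thing as an $L_\infty$-algebra on $s^{-1}M$ with $l_k=0$ for $k\ge3$, through
\begin{equation}\label{eq:shift}
l_1(s^{-1}f)=\pm s^{-1}df,\qquad l_2(s^{-1}f,s^{-1}g)=\pm(-1)^{|f|}s^{-1}[f,g].
\end{equation}
The four choices of signs are strictly isomorphic: the map $w\mapsto-w$ reverses the sign of $l_2$, and $w\mapsto(-1)^{|w|}w$ reverses both signs.

Given a locally finite system, an element $w\in W^0$ and $k\ge0$, define
\[
l_k^w(w_1,\dots,w_k)=\sum_{n\ge0}\frac1{n!}\,l_{n+k}(\underbrace{w,\dots,w}_n,w_1,\dots,w_k).
\]
The element $l_0^w\in W^1$ is the \emph{curvature} at $w$, and $w$ is an \emph{\MC{} element} if $l_0^w=0$. The $l_k^w$ with $k\ge1$ are the \emph{twisted brackets}, and they are again locally finite. For $\alpha,z\in W^0$, the binomial theorem gives
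\begin{equation}\label{eq:taylor}
l_k^{\alpha+z}(w_1,\dots,w_k)=\sum_{n\ge0}\frac1{n!}\,l^\alpha_{n+k}(\underbrace{z,\dots,z}_n,w_1,\dots,w_k).
\end{equation}
None of this requires \eqref{eq:jacobi}, and all of it applies to $W\otimes\Lambda$.

\begin{pro}\label{pro:polar}
Suppose that a locally finite system of brackets on $W$ satisfies the Bianchi identity
\[
l_1^w(l_0^w)=0\qquad\text{for all }\Lambda\text{ and all }w\in(W\otimes\Lambda)^0.
\]
Then $(W,\{l_k^\alpha\}_{k\ge1})$ is an $L_\infty$-algebra for every \MC{} element $\alpha\in W^0$. In particular, taking $\alpha=0$, so is $(W,\{l_k\}_{k\ge1})$.
\end{pro}

\begin{proof}
Fix homogeneous $w_1,\dots,w_n\in W$. Let $\Lambda$ be the graded commutative algebra with generators $t_i$ of degree $-|w_i|$ and relations $t_i^2=0$. Put $z_i=w_i\otimes t_i$ and $w=\alpha+z_1+\dots+z_n$.

For $I\subset\{1,\dots,n\}$, let $z_I$ be the list of the $z_i$ with $i\in I$, in increasing order. The $z_i$ have degree $0$, so they can be permuted without signs, and a bracket containing some $z_i$ twice is zero. Hence \eqref{eq:taylor} gives
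\[
0=l_1^w(l_0^w)=\sum_{I,J}l^\alpha_{|J|+1}\big(l^\alpha_{|I|}(z_I),z_J\big).
\]
The terms with $I=\emptyset$ vanish because $l_0^\alpha=0$. The component in $W\otimes t_1\cdots t_n$ consists of the terms in which $J$ is the complement of $I$. Let $\sigma$ be the shuffle that lists $I$ and then $J$, and let $i=|I|$. By \eqref{eq:scalars}, the corresponding term is
\[
c\;l^\alpha_{n-i+1}\big(l^\alpha_i(w_{\sigma(1)},\dots,w_{\sigma(i)}),w_{\sigma(i+1)},\dots,w_{\sigma(n)}\big)\otimes t_{\sigma(1)}\cdots t_{\sigma(n)},
\]
where $c=(-1)^{\sum_{j<k}|w_j||w_k|}$ does not depend on $\sigma$. Since $t_{\sigma(1)}\cdots t_{\sigma(n)}=\varepsilon(\sigma)t_1\cdots t_n$, this component is exactly the identity \eqref{eq:jacobi} for the brackets $l_k^\alpha$.
\end{proof}

\subsection{The curvature and its Bianchi identity}
From now on $W=s^{-1}L'\oplus\h$. For $f,g\in L'$ and $\theta_i\in\h$, the brackets of \cite{LST} are
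\begin{align}
l_2(s^{-1}f,s^{-1}g)&=(-1)^{|f|}s^{-1}[f,g],\label{eq:b1}\\
l_{k+1}(s^{-1}f,\theta_1,\dots,\theta_k)&=P[\cdots[[f,\theta_1],\theta_2],\dots,\theta_k]\qquad(k\ge0).\label{eq:b2}
\end{align}
They are extended by graded symmetry, and all other brackets are zero. The right side of \eqref{eq:b1} is graded symmetric in $s^{-1}f$ and $s^{-1}g$, and that of \eqref{eq:b2} is graded symmetric in the $\theta_i$ because $[\h,\h]=0$. By weight, \eqref{eq:b2} vanishes unless $k=|f|+1$. So this is a locally finite system of brackets, with $l_1=0$.

Both formulas remain true in $W\otimes\Lambda$, with $|f|$ the total degree in \eqref{eq:b1}. Indeed, the sign in \eqref{eq:scalars} does not involve $|w_1|$, so it is the same on the two sides of \eqref{eq:b2}. For \eqref{eq:b1}, applied to $f\otimes\lambda$ and $g\otimes\lambda'$, use $(-1)^{|\lambda|(|g|-1)}(-1)^{|f|}=(-1)^{|f|+|\lambda|}(-1)^{|\lambda||g|}$.

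\begin{lem}\label{lem:closed}
Let $w=(s^{-1}x,a)\in(W\otimes\Lambda)^0$, so that $|x|=1$ and $|a|=0$. Then, for $k\ge1$,
\begin{align}
l_0^w&=\big(-\half s^{-1}[x,x],\ P(x^a)\big),\label{eq:c0}\\
l_1^w(s^{-1}f)&=\big(-s^{-1}[x,f],\ P(f^a)\big),\label{eq:c1}\\
l_k^w(\theta_1,\dots,\theta_k)&=\big(0,\ P[\cdots[x^a,\theta_1],\dots,\theta_k]\big),\label{eq:c2}\\
l_{k+1}^w(s^{-1}f,\theta_1,\dots,\theta_k)&=\big(0,\ P[\cdots[f^a,\theta_1],\dots,\theta_k]\big),\notag\\
l_2^w(s^{-1}f,s^{-1}g)&=\big((-1)^{|f|}s^{-1}[f,g],\ 0\big).\notag
\end{align}
Up to permutation of the arguments, all other twisted brackets are zero.
\end{lem}

\begin{proof}
Expand each of the $n$ copies of $w$ as $s^{-1}x+a$. Both summands have degree $0$, so moving them creates no signs. The terms of type \eqref{eq:b1} give the first components. A term of type \eqref{eq:b2} has exactly one argument in $s^{-1}L'\otimes\Lambda$. If that argument is $s^{-1}f$, every copy of $w$ contributes $a$, and summing with the coefficients $1/n!$ produces $f^a$. If it is $s^{-1}x$, it comes from any one of the $n$ copies, and summing with the coefficients $n/n!=1/(n-1)!$ produces $x^a$.
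\end{proof}

\begin{pro}\label{pro:bianchi}
The brackets \eqref{eq:b1} and \eqref{eq:b2} satisfy the Bianchi identity.
\end{pro}

\begin{proof}
Let $w=(s^{-1}x,a)$ and $y=x^a$. Apply \eqref{eq:c1} and \eqref{eq:c2} to the two components of \eqref{eq:c0}, and use $[x,x]^a=[y,y]$:
\[
l_1^w(l_0^w)=\big(\half s^{-1}[x,[x,x]],\ -\half P[y,y]+P[y,Py]\big).
\]
The first component is zero by the Jacobi identity, and the second by Lemma \ref{lem:weight}(iii).
\end{proof}

\subsection{The controlling $L_\infty$-algebra}
The results of \cite{LST} now follow. As before, $\pi=\mu+\rho$.

\begin{thm}\label{thm:mc}
The brackets \eqref{eq:b1} and \eqref{eq:b2} make $s^{-1}L'\oplus\h$ an $L_\infty$-algebra. The element $(s^{-1}\pi,T)$ is an \MC{} element if and only if $((\g,\mu),\rho,T)$ is a relative Rota-Baxter Lie algebra.
\end{thm}

\begin{proof}
The first claim follows from Propositions \ref{pro:polar} and \ref{pro:bianchi}. The second follows from \eqref{eq:c0} and Lemma \ref{lem:axioms}.
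\end{proof}

\begin{thm}\label{thm:twist}
Let $((\g,\mu),\rho,T)$ be a relative Rota-Baxter Lie algebra and let $\alpha=(s^{-1}\pi,T)$. Then $W^\alpha:=(s^{-1}L'\oplus\h,\{l_k^\alpha\}_{k\ge1})$ is an $L_\infty$-algebra.

Given linear maps $\mu':\wedge^2\g\to\g$, $\rho':\g\to\mathfrak{gl}(V)$ and $T':V\to\g$, the element $\alpha'=(s^{-1}(\mu'+\rho'),T')$ is an \MC{} element of $W^\alpha$ if and only if $((\g,\mu+\mu'),\rho+\rho',T+T')$ is a relative Rota-Baxter Lie algebra.
\end{thm}

\begin{proof}
Since $\alpha$ is an \MC{} element, Propositions \ref{pro:polar} and \ref{pro:bianchi} give the first claim. By \eqref{eq:taylor} with $k=0$, the curvature of $W^\alpha$ at $\alpha'$ is $l_0^{\alpha+\alpha'}$. Now apply Theorem \ref{thm:mc} to $\alpha+\alpha'$.
\end{proof}

For the last theorem, we regard the two dg Lie algebras of Section \ref{sec:NR} as $L_\infty$-algebras through \eqref{eq:shift}. That of the pair lives on $s^{-1}L'$, with the signs $(-,+)$. That of the operator lives on $\h$, with the signs $(+,-)$.

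\begin{thm}\label{thm:ext}
The $L_\infty$-algebra $W^\alpha$ is a strict extension of the dg Lie algebra of the pair by the dg Lie algebra of the operator. That is, the maps $\iota(\theta)=(0,\theta)$ and $p(s^{-1}f,\theta)=s^{-1}f$ are strict morphisms, and the sequence
\[
0\longrightarrow\h\stackrel{\iota}{\longrightarrow}W^\alpha\stackrel{p}{\longrightarrow}s^{-1}L'\longrightarrow0
\]
is exact.
\end{thm}

\begin{proof}
Exactness is clear. Apply Lemma \ref{lem:closed} with $w=\alpha$. The first component of $l_k^\alpha$ depends only on the first components of the arguments. It is $-s^{-1}[\pi,f]$ for $k=1$, it is $(-1)^{|f|}s^{-1}[f,g]$ for $k=2$, and it is zero for $k\ge3$. So $p$ is strict.

In \eqref{eq:c2}, only the component of $\pi^T$ of weight $k-1$ survives the projection $P$. By \eqref{eq:piT}, the brackets on $\h$ are therefore
\[
l_1^\alpha(\theta)=[[\pi,T],\theta]=d_T\theta,\qquad
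l_2^\alpha(\theta,\phi)=[[\pi,\theta],\phi]=-(-1)^n\Courant{\theta,\phi}
\]
for $\theta\in\Hom(\wedge^nV,\g)$, and $l_k^\alpha=0$ for $k\ge3$. So $\iota$ is strict.
\end{proof}

With the signs $(+,+)$ at both ends, as in \cite[Lemma 3.2]{LST}, the same statement holds for $\iota(\theta)=(0,-\theta)$ and $p(s^{-1}f,\theta)=(-1)^{|f|}s^{-1}f$.

\begin{rmk}
All the sums above are finite, so no filtration was needed. Nevertheless, $W$ and $W^\alpha$ are weakly filtered in the sense of \cite[Definition 3.3]{LST}. Take $\mathcal F_1=W$ and $\mathcal F_k=\bigoplus_{j\ge k-1}\Hom(\wedge^jV,\g)$ for $k\ge2$. This filtration is complete because it is finite in each degree. For $k\ge3$, a nonzero bracket $l_k$ has $k-1$ arguments in $\h$, so its value lies in $\mathcal F_k$ by the second entry of the bidegree. The same then holds for $l_k^\alpha$.
\end{rmk}

\begin{rmk}
For $f\in L'$ of degree $n-1$, Lemma \ref{lem:closed} gives
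\[
l_1^\alpha(s^{-1}f,\theta)=\Big(-s^{-1}[\pi,f],\ [[\pi,T],\theta]+\frac1{n!}[\cdots[f,\underbrace{T],\dots,T}_n]\Big).
\]
Up to the factor $(-1)^n$, this is the coboundary operator of \cite[Section 4.1]{LST}. The long exact cohomology sequence found there is that of Theorem \ref{thm:ext}.
\end{rmk}

\begin{rmk}
The argument also proves the general theorem of Voronov quoted in \cite[Theorem 3.9]{LST}. Let $L$ be any graded Lie algebra, and let $P$ be a projection onto an abelian subalgebra $\h$ whose kernel is a subalgebra. Let $\Delta\in\ker P$ have degree $1$ and satisfy $[\Delta,\Delta]=0$. Take $L'=L$ and $\alpha=(s^{-1}\Delta,0)$. Lemma \ref{lem:weight}(iii) now follows from $P[y-Py,y-Py]=0$. The proof of Proposition \ref{pro:polar} uses only points $w$ whose $\h$-component has nilpotent coefficients. At such points all sums are finite, and Lemma \ref{lem:closed} and Proposition \ref{pro:bianchi} hold unchanged. Hence the $l_k^\alpha$, which are Voronov's brackets, make $s^{-1}L\oplus\h$ an $L_\infty$-algebra.
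\end{rmk}

\end{document}
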